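\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\F}{\mathcal F}
\newcommand{\dist}{\operatorname{dist}}

\title{$L^p-L^q$ estimates for overdetermined Radon transforms without smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brandolini, Greenleaf and Travaglini [BGT] proved an $L^p-L^{p'}$ inequality for convolution with the rotations of a smooth $k$-surface in $\R^n$. We show that only the growth condition $\mu(B(y,r))\le r^k$ is needed when $k\le n-3$, and when $k=n-2$ and $n\ne4,5,6$. For $k=n-1$ this condition does not suffice. For all $k\le n-3$ we also improve the exponents. For measures of dimension at most one in $\R^n$, $n\ge4$, and in particular for Lipschitz curves, we find the exact range of $L^p-L^q$ estimates, including the endpoint. In $\R^3$ we find it up to boundary points.
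\end{abstract}

\maketitle

\section{Introduction}

For a measure $\mu$ on $\R^n$, let
$$Rf(x,\theta)=\int f(x+\theta y)\,d\mu(y),\qquad (x,\theta)\in\R^n\times SO(n).$$
Up to a reflection of $\mu$, this is the convolution of $f$ with the rotations of $\mu$. This paper is about the following result, [BGT, Thm.~3], which extends an inequality of Ricci and Travaglini [RT] for plane curves.

\begin{theorem}
If $\mu$ is a smooth, compactly supported density on a smooth $k$-surface in $\R^n$, $1\le k\le n-1$, then
\begin{equation}\label{bgt}
\|Rf\|_{L^{\frac{2n-k}{n-k}}(\R^n\times SO(n))}\lesssim\|f\|_{L^{\frac{2n-k}{n}}(\R^n)}.
\end{equation}
\end{theorem}

The same holds for convex hypersurfaces [BGT, Thm.~2], and it is noted in [BGT] that the exponents are not sharp in higher codimension. Our aim is to remove the smoothness assumption and to improve the exponents at the same time.

Let $\F_\alpha$ be the class of compactly supported positive Borel measures on $\R^n$ with $\mu(B(y,r))\le r^\alpha$ for all $y$ and $r$. Up to a constant factor, $\F_k$ contains the surface measure of every compact Lipschitz $k$-graph. It also contains purely unrectifiable measures. We consider the estimates
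\begin{equation}\label{pq}
\|Rf\|_{L^q(\R^n\times SO(n))}\lesssim\|f\|_{L^p(\R^n)}.
\end{equation}
Testing on small balls shows that, for given $q$, the best $p$ one can hope for is on the \emph{critical line}
\begin{equation}\label{crit}
\frac np=\alpha+\frac{n-\alpha}q,\qquad\text{that is,}\qquad \frac qp=1+\frac{\alpha(q-1)}n .
\end{equation}
Since $R$ is bounded on $L^1$, the estimates on this line become stronger as $q$ increases. Estimate \eqref{bgt} is the one with $\alpha=k$ and $q=p'$.

\begin{theorem}
Suppose that $1\le k\le n-3$, or that $1\le k=n-2$ and $n\ne4,5,6$. Then \eqref{bgt} holds for every $\mu\in\F_k$. If $k\le n-3$, then \eqref{pq} holds on the critical line for some $q=q(n,k)>\frac{2n-k}{n-k}$ as well.
\end{theorem}

When $(n-k)^2>n+k$, the next result gives an explicit larger $q$.

\begin{theorem}
Let $0<\alpha\le n-2$ and $\mu\in\F_\alpha$. Then \eqref{pq} holds on the critical line for
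$$1\le q<1+\frac{n(n-\alpha)}{n+\alpha}.$$
\end{theorem}

For fixed $k$ and large $n$, the exponent $q$ in Thm.~1 is close to $2$, whereas Thm.~3 allows $q=n+1-2k$. For $\alpha\le1$ we obtain the optimal exponent. Put
$$q_\alpha=1+\frac{n(n-1)}{\alpha(n+1-\alpha)},$$
define $p_\alpha$ by \eqref{crit}, and let $\Delta_\alpha$ be the closed triangle with vertices $(0,0)$, $(1,1)$ and $(1/p_\alpha,1/q_\alpha)$.

\begin{theorem}
Let $n\ge3$, $0<\alpha\le1$ and $(n,\alpha)\ne(3,1)$. Then \eqref{pq} holds for every $\mu\in\F_\alpha$ if and only if $(1/p,1/q)\in\Delta_\alpha$. In particular,
$$R:L^{\frac{n^2}{2n-1}}(\R^n)\longrightarrow L^n(\R^n\times SO(n)),\qquad\mu\in\F_1,\quad n\ge4 .$$
If $(n,\alpha)=(3,1)$, the condition is still necessary, and \eqref{pq} holds on the critical line for $q<q_1=3$, hence in the interior of $\Delta_1$.
\end{theorem}

For a piece of a $k$-plane, the results of Drury [D] and Christ [C1] give $q=n+1$. That exponent is out of reach even for Lipschitz surfaces.

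\begin{theorem}
For $1\le k\le n-1$ there is a compact Lipschitz $k$-graph in $\R^n$ whose surface measure satisfies \eqref{pq} only if
$$\frac np\le k-1+\frac{2n-k}q .$$
On the critical line this means $q\le n$.
\end{theorem}

Thus Thm.~4 with $\alpha=1$ is already sharp for Lipschitz curves. Also, for $n\ne4,5,6$, estimate \eqref{bgt} holds throughout $\F_k$ if and only if $k\le n-2$. We have not settled \eqref{bgt} for $(n,k)=(4,2),(5,3),(6,4)$, nor the endpoint for curves in $\R^3$. We expect that $n$ is the supremum of the admissible $q$ for $\F_k$ for every $k$, but we prove this only for $k=1$, $n\ge3$.

The proof of Thm.~1 rests on the optimal decay of the spherical $L^2$ means of $\hat\mu$. Average decay is also behind the mixed norm estimates in [BGGIST] and the estimates for $R$ with fractal $\mu$ in [CPS]. By Mattila [M], the optimal decay holds in $\F_\alpha$ for $\alpha<\frac{n-1}2$, so in that range \eqref{bgt} itself follows from known arguments. The optimal decay fails for $\alpha>\frac n2$ [IR], [LR], and the method never passes the line of duality. Gressman [G1], [G2] has given general criteria for boundedness on the critical line, but they concern algebraic or smooth families of surfaces.

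We instead fix one point of $\mu$ and its image, in the spirit of [D] and [C1]. For $f,\Phi\ge0$,
\begin{equation}\label{pin}
\iint Rf\cdot\Phi\,dx\,d\theta=\int\!\!\int f(x)\int_{SO(n)}\Phi(x-\theta y_0,\theta)\,d\theta\,dx\,d\mu(y_0).
\end{equation}
Here $Rf(x-\theta y_0,\theta)$ is the transform of $f$ associated with a translate of $\mu$, so we are left with a problem about rotations of concentric spheres. For related reductions of averages over a fixed simplex to spherical means, see [CLM] and [IPS].

We iterate this reduction in \S2 to prove Thm.~3. In \S3 we refine its first two steps to obtain the estimates of Thm.~4. In \S4 we combine it with spherical harmonics to prove Thm.~2. The examples are in \S5. The measures $d\theta$ on $SO(n)$ and $d\omega$ on spheres have mass one, and $\|\mu\|$ is the mass of $\mu$.

\section{Iterated spherical means}

Let $M$ be $\R^d$ or $\Sp^d$, $d\ge2$, and let $A_tf(x)$ be the mean of $f$ over the geodesic sphere with center $x$ and radius $t$. We use the classical inequality
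\begin{equation}\label{sph}
\|A_tf\|_{d+1}\lesssim t^{-\frac{d(d-1)}{d+1}}\|f\|_{\frac{d+1}d},\qquad t>0\quad(t\le1\text{ if }M=\Sp^d).
\end{equation}
On $\R^d$ it is due to Littman [L] and Strichartz [Str]. On $\Sp^d$, localize $f$ to a ball of radius $t$ and dilate normal coordinates by $1/t$. One obtains the means over the unit spheres of a metric of curvature $t^2$, depending smoothly on $t\in[0,1]$. There are no conjugate points at distance one, so the canonical relations are local canonical graphs. The $L^{\frac{d+1}d}-L^{d+1}$ bound for such operators ([BGT, Thm.~5] with $m=0$) therefore holds uniformly in $t$.

To set up an induction, we allow each point of the measure its own set. Let $G$ be the group of orientation preserving isometries of $M$, with Haar measure normalized by $\int_Gf(gy)\,dg=\int_Mf$.

\begin{proposition}
Let $\nu$ be a finite measure on a space $Z$, and let $y:Z\to M$ satisfy $\nu\{z:y(z)\in B\}\le C_0r^a$ for all balls $B$ of radius $r>0$. Let $E_z\subset M$ be a jointly measurable family of sets with $|E_z|\le V$. Suppose that $\tau\ge0$ and that either $a=0$, or
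$$0<a\le d-2\quad\text{and}\quad\tau<\frac{d(d-a)}{d+a}.$$
Then, with a constant depending only on $C_0,d,a,\tau$,
$$\int_G\Bigl(\int_Z\chi_{E_z}(gy(z))\,d\nu(z)\Bigr)^{\tau+1}dg\lesssim\|\nu\|\,V^{1+a\tau/d}.$$
\end{proposition}

\begin{proof}
Call the inner integral $I(g)$. The case $\tau=0$ is Fubini's theorem. It implies the case $a=0$, where $I\le C_0$. This covers $d=2$, and we proceed by induction on $d$, with $a>0$. Since $d(d-a)/(d+a)>1$, H\"older's inequality allows us to take $\tau\ge1$. If $M=\Sp^d$, we split $Z$ into boundedly many parts so that $y(Z)$ has diameter at most one.

Fix $z_0$, put $y_0=y(z_0)$, and choose $g_x\in G$ measurably with $g_xy_0=x$. Identify the stabilizer of $y_0$ with $SO(d)$. Expanding one factor of $I^{\tau+1}$, we see that it suffices to prove
\begin{equation}\label{pinned}
\|I(g_x\theta)\|_{L^\tau(E_{z_0}\times SO(d))}\lesssim V^{1/\tau+a/d}.
\end{equation}
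Let $(t(z),\omega(z))$ be the polar coordinates of $y(z)$ about $y_0$. The $z$ with $t(z)<V^{1/d}$ contribute at most $C_0V^{a/d}$ to $I$, which is acceptable. For $N=2^jV^{1/d}$, $j\ge0$, let $\nu_N$ be $N^{-a}$ times the restriction of $\nu$ to $\{N\le t<2N\}$, and define $I_N$ with $\nu_N$ in place of $\nu$. Then $\|\nu_N\|\lesssim1$. The part of the annulus over a cap of radius $r\le1$ is covered by $O(1/r)$ balls of radius $rN$. Hence $\nu_N$ and the map $\omega:Z\to\Sp^{d-1}$ satisfy the growth hypothesis with exponent $a'=\max(a-1,0)$.

The condition $g_x\theta y(z)\in E_z$ says that $\theta\omega(z)$ lies in a subset of $\Sp^{d-1}$ of measure $A_{t(z)}\chi_{E_z}(x)$. For dyadic $v\le1$, let $Z_v(x)$ be the set of $z$ for which this measure is in $(v/2,v]$, and let $I_{N,v}$ be the corresponding part of $I_N$. The induction hypothesis applies on $\Sp^{d-1}$ with the parameters $a'$ and $\tau-1$, because $\frac{d-1}{d+a-2}\ge\frac d{d+a}$. It gives
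$$\int I_{N,v}(g_x\theta)^\tau d\theta\lesssim\nu_N(Z_v(x))\,v^K,\qquad K=1+\frac{a'(\tau-1)}{d-1}.$$
By \eqref{sph} and Chebyshev's inequality,
$$\int_{E_{z_0}}\nu_N(Z_v(x))\,dx\lesssim V\min\bigl(1,(\phi/v)^{d+1}\bigr),\qquad\phi=2^{-j\frac{d(d-1)}{d+1}}.$$
Since $1\le K\le\tau<d$, we can sum the $L^\tau$ norms over $v$, and we get $\|I_N\|_\tau\lesssim V^{1/\tau}\phi^{K/\tau}$. Finally,
$$d(d-1)K\ge d(d-a)+d(a-1)\tau>(d+1)a\tau,$$
by the assumption on $\tau$. So $\sum_NN^a\|I_N\|_\tau$ is dominated by a convergent geometric series, and \eqref{pinned} follows.
\end{proof}

\begin{proof}[Proof of Thm.~3]
Apply Prop.~1 with $M=Z=\R^n$, $\nu=\mu$, $E_z=E$ and $\tau=q-1$. This proves \eqref{pq} for characteristic functions in the stated range. Since $p\le q$, the Marcinkiewicz interpolation theorem gives it for all $f$.
\end{proof}

\section{Measures of dimension at most one}

The proof above applies \eqref{sph} to each radius separately. But the part of $\mu$ in a narrow cone cannot be concentrated on a few radii unless its mass is small. We now exploit this. In this section $n\ge3$, $0<\alpha\le1$, and
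$$\sigma=\frac{n-1}{n+1-\alpha},\qquad\tau=q_\alpha-1=\frac{n\sigma}\alpha .$$
Note that $\tau\ge n-1$, with equality only for $\alpha=1$.

\begin{proposition}
Let $(n,\alpha)\ne(3,1)$, $\mu\in\F_\alpha$ and $0<|E_0|\le|E|<\infty$. Define $V$ by $V^{n-1}=|E|^n/|E_0|$. Then, with a constant depending only on $n$ and $\alpha$,
$$\int_{E_0}\int_{SO(n)}(R\chi_E)^\tau\,d\theta\,dx\lesssim|E_0|\,V^\sigma .$$
\end{proposition}

We first prove a variant of \eqref{sph}, using the splitting into high and low frequencies familiar from Falconer [F]. To be able to sum over scales, we keep track of
\begin{align*}
\epsilon(N,\delta)={}&\frac{|\{(x,x')\in E_0\times E:\ N/2\le|x-x'|\le3N\}|}{|E_0||E|}\\
&+\int\min\bigl(|\delta\xi|,|\delta\xi|^{-1}\bigr)\Bigl(\frac{|\hat\chi_E(\xi)|^2}{|E|}+\frac{|\hat\chi_{E_0}(\xi)|^2}{|E_0|}\Bigr)d\xi .
\end{align*}
If $N_i$ and $\delta_i$ are nonconstant geometric progressions, then $\sum_i\epsilon(N_i,\delta_i)\lesssim1$, with a bound depending only on $n$ and their ratios.

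\begin{lemma}
Let $0<\delta\le N$. Let $\nu$ be a positive measure on $[N,2N]$ with $\|\nu\|\le m$, and with $\nu(J)\le b$ for intervals $J$ of length $\delta$. Put $U=\int A_t\chi_E\,d\nu(t)$ and
$$\phi=\frac{b|E|}{\delta N^{n-1}}+m\Bigl(\frac\delta N\Bigr)^{\frac{n-1}2}\Bigl(\frac{|E|}{|E_0|}\Bigr)^{\frac12}.$$
Then $\int_{E_0}U^K\lesssim|E_0|\,\phi^K\epsilon(N,\delta)$ for $1\le K\le2$.
\end{lemma}

\begin{proof}
By H\"older's inequality it suffices to treat $K=1,2$. We have $U=\chi_E*\kappa$ for a radial measure $\kappa$. Take $\varphi\in C_0^\infty(B(0,\frac12))$ with $|1-\hat\varphi(\xi)|\lesssim|\xi|^n$, and let $\varphi_\delta=\delta^{-n}\varphi(\cdot/\delta)$. The function $\kappa*\varphi_\delta$ is $O(b\delta^{-1}N^{1-n})$ and is supported in $N/2\le|x|\le3N$. Hence
$$|U*\varphi_\delta(x)|\lesssim\phi\,|E|^{-1}\,|\{x'\in E:N/2\le|x-x'|\le3N\}|,$$
which gives the required bound for this part. The remainder $U-U*\varphi_\delta$ is obtained from $\chi_E$ by a multiplier of size
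$$\lesssim m(N|\xi|)^{-\frac{n-1}2}\min(1,|\delta\xi|^n)\le\phi\,(|E_0|/|E|)^{1/2}\min\bigl(|\delta\xi|,|\delta\xi|^{-1}\bigr).$$
Apply Plancherel's theorem to its inner product with $\chi_{E_0}$ if $K=1$, and to its $L^2$ norm if $K=2$.
\end{proof}

\begin{proof}[Proof of Prop.~2]
Splitting $\mu$ into boundedly many parts, we may assume that it is carried by a cone at the origin of angular diameter at most $\frac12$. For $N=2^iV^{1/n}$, $i\ge0$, let $\mu_N$ be $N^{-\alpha}$ times the restriction of $\mu$ to $\{N\le|y|<2N\}$, and put
$$R_N(x,\theta)=\int\chi_E(x+\theta y)\,d\mu_N(y),\qquad w_N=(V/N^n)^{\frac1{n+1-\alpha}}\le1 .$$
Then $R_N\lesssim1$ and $R\chi_E\le V^{\alpha/n}+\sum N^\alpha R_N$. Let $s=2$ if $n\le4$ and $s=3$ if $n\ge5$, so that $s<\tau$. With $S=\sum N^{\alpha\tau}R_N^s$ we have $R_N\lesssim\min(1,(SN^{-\alpha\tau})^{1/s})$. Summing two geometric series gives
\begin{equation}\label{annuli}
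(R\chi_E)^\tau\lesssim V^\sigma+\sum_NN^{\alpha\tau}R_N^s .
\end{equation}

\emph{Decomposition into cones.} Fix $N$. For each $w=2^jw_N\le1$, $j\ge0$, take the caps of radius $2w$ centered at a maximal $w$-separated subset of $\Sp^{n-1}$. Let $\mathcal C_j$ be the family of cones over these caps. They have bounded overlap, and every cap of radius $w$ lies in one of them. For $\Gamma\in\mathcal C_j$, let $m_\Gamma$ be the least power of $2$ that is at least $\max(\mu_N(\Gamma),w^{n-1})$. Then $\sum_{\mathcal C_j}m_\Gamma\lesssim1$, so each value $m$ is taken by $O(1/m)$ cones. Put
$$u(y)=A_{|y|}\chi_E(x),\qquad U_\Gamma(x)=\int_\Gamma u\,d\mu_N .$$
We have
$$R_N^s\le2\iint\chi_E(x+\theta y)\chi_E(x+\theta y')\,\mu_N\{y'':\angle(y,y'')\le\angle(y,y')\}^{s-2}\,d\mu_N(y)\,d\mu_N(y');$$
for $s=3$ this follows from the symmetry in $y',y''$. The $\theta$-integral of $\chi_E(x+\theta y)\chi_E(x+\theta y')$ is at most $u(y)$, and we use this when $\angle(y,y')\le w_N$. When $w/2<\angle(y,y')\le w$, inequality \eqref{sph} on $\Sp^{n-1}$ bounds it by a constant times
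$$w^{-\frac{(n-1)(n-2)}n}\bigl(u(y)u(y')\bigr)^{\frac{n-1}n}.$$
H\"older's inequality on each cone now yields
\begin{equation}\label{cones}
\int R_N^s\,d\theta\lesssim\sum_{\Gamma\in\mathcal C_0}m_\Gamma^{s-1}U_\Gamma+\sum_{j\ge1}(2^jw_N)^{-\frac{(n-1)(n-2)}n}\sum_{\Gamma\in\mathcal C_j}m_\Gamma^{s-2+\frac2n}\,U_\Gamma^{\frac{2(n-1)}n}.
\end{equation}

\emph{The estimate for one cone.} Let $\Gamma\in\mathcal C_j$, $w=2^jw_N$ and $m=m_\Gamma$. Let $\nu$ be the image of $\mu_N|_\Gamma$ under $y\mapsto|y|$, and define $\delta$ by
$$(\delta/N)^{\frac{n+1}2}=\frac{w^\alpha(|E||E_0|)^{1/2}}{mN^n}.$$
Since $|E_0|\le|E|\le V$, the right side is at most $w^{n+1}/m\le1$, so $\delta\le N$. We may take $b=Cw^\alpha$ in Lemma~1. Indeed, if $\delta\le wN$, the part of $\Gamma$ over an interval of radii of length $\delta$ has diameter $O(wN)$. If $\delta>wN$, then $\|\nu\|\le m\le w^{(n+1)/2}\le w^\alpha$. Our choice of $\delta$ makes the two terms in $\phi$ comparable, and
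$$\phi\approx m^{\frac2{n+1}}\bigl(w^\alpha V/N^n\bigr)^{\frac{n-1}{n+1}}=m^{\frac2{n+1}}\,2^{j\alpha\frac{n-1}{n+1}}\,w_N^{n-1}.$$

\emph{Summation.} Integrate \eqref{cones} over $E_0$, apply Lemma~1, and count the cones with $m_\Gamma=m$. The result is
\begin{equation}\label{oneN}
\int_{E_0}\int R_N^s\,d\theta\,dx\lesssim|E_0|\,w_N^{n-1}\sum_{j}\sum_{m}2^{-cj}m^{c'}\epsilon(N,\delta),
\end{equation}
where $m\lesssim1$ is dyadic and
$$c=\frac{n-1}n\Bigl(n-2-\frac{2\alpha(n-1)}{n+1}\Bigr),\qquad c'=\min\Bigl(s-2+\frac2{n+1},\ s-3+\frac{6n-2}{n(n+1)}\Bigr).$$
Here $c'>0$ by the choice of $s$, and $c>0$ because $(n,\alpha)\ne(3,1)$. For fixed $j$ and $m$, the number $\delta$ is a constant multiple of $Nw_N^2$, hence of a fixed negative power of $N$. Therefore $\sum_N\epsilon(N,\delta)\lesssim1$. Since $N^{\alpha\tau}w_N^{n-1}=V^\sigma$, the proposition follows from \eqref{annuli} and \eqref{oneN} on summing first in $N$.
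\end{proof}

\begin{proof}[Proof of the estimates in Thm.~4]
Let $(n,\alpha)\ne(3,1)$ and $(p,q)=(p_\alpha,q_\alpha)$. We use the asymmetry of Prop.~2 to pass from sets to functions, an idea of Christ [C2]. By decreasing rearrangement,
$$|f|\le\sum_{j\in\Z}c_j2^{-j/p}\chi_{E_j},\qquad|E_j|=2^j,\qquad\sum c_j^p\lesssim\|f\|_p^p .$$
Let $v_j=2^{-j/p}R\chi_{E_j}$. Apply \eqref{pin}, and then Prop.~2 to the translates of $\mu$. Since $q/p=1+\sigma$, we get
$$\iint v_iv_j^\tau\lesssim2^{-\beta(j-i)}\quad(i\le j),\qquad\beta=1-\frac1p-\frac1{n+1-\alpha}.$$
Here $\beta\ge\frac19$, because $\alpha/n\le\frac13$ and $q\ge3$ imply $1/p\le\frac59$. In particular $\|v_j\|_q\lesssim1$. Write $(v_iv_j)^{q/2}=(v_iv_j^\tau)^{t}(v_i^q)^{1-t}$ with $t=q/(2\tau)\in(\frac12,1)$. H\"older's inequality gives $\iint(v_iv_j)^{q/2}\lesssim2^{-\beta|i-j|/2}$. For an integer $L\ge q$ we have $(\sum a_j)^q\le(\sum a_j^{q/L})^L$ whenever $a_j\ge0$. So, by H\"older's inequality again,
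$$\Bigl\|\sum c_jv_j\Bigr\|_q^q\lesssim\sum_{j_1\le\dots\le j_L}2^{-\beta(j_L-j_1)/L}\prod_{l}c_{j_l}^{q/L}\lesssim\sum c_j^q\lesssim\|f\|_p^q .$$
This is the estimate at the vertex of $\Delta_\alpha$. Interpolation with the bounds on $L^1$ and $L^\infty$ gives the whole triangle.

Now let $(n,\alpha)=(3,1)$, and take $E_0=E$, so that $w_N=|E|^{1/3}/N$. The proof of \eqref{oneN} remains valid with $s=2$ and $c=0$. Together with \eqref{sph} it gives
$$\int_E\int R_N^2\lesssim|E|\,w_N^2\log(2/w_N),\qquad\int_E\int R_N\lesssim|E|\,w_N^{3/2}.$$
For $1<t<2$ it follows that
$$N\|R_N\|_{L^t(E\times SO(3))}\lesssim|E|^{\frac1t+\frac13}\,w_N^{\frac1t-\frac12}\log(2/w_N),$$
which is summable in $N$. By \eqref{pin}, $\|R\chi_E\|_{t+1}^{t+1}\lesssim|E|^{1+t/3}$. Marcinkiewicz interpolation gives the critical line for $q<3$.
\end{proof}

\section{Estimates on the line of duality}

In this section $m=n-k\ge2$ and $\mu\in\F_k$, and constants are independent of $\mu$. We work at one frequency and expand in spherical harmonics about the fixed point. Harmonics of high degree are controlled by orthogonality on $SO(n)$. The sum of those of low degree is uniformly small, because $\mu$ has smaller dimension than a sphere.

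Fix a real radial $\psi_0\in C_0^\infty(B(0,\frac12))$ such that $|\hat\psi_0(\xi)|\lesssim|\xi|^n$ and $\hat\psi_0\ne0$ on $\frac12\le|\xi|\le2$. Put $\psi=\psi_0*\psi_0$ and $h=\mu*\psi$. For a function $u$, let $R_u$ be the transform associated with $u\,dy$. If $\nu\in\F_k$ and $u$ is $\nu*\psi$ or $\nu*\psi_0$, then for all balls $B_r$ and spheres $\Sigma$,
\begin{equation}\label{facts}
|u|\lesssim1,\qquad\|u\|_1+\|u\|_2^2\lesssim\|\nu\|,\qquad\int_{B_r}|u|\,dy+\int_{B_r\cap\Sigma}|u|\,dS\lesssim r^k .
\end{equation}

Let $\Pi_l$ be the projection onto spherical harmonics of degree $l$, acting on each sphere centered at the origin. It commutes with the Fourier transform. We need three standard facts. First, the spaces of harmonics are inequivalent irreducible representations of $SO(n)$, of dimension $\approx(l+1)^{n-2}$. Schur orthogonality and the Cauchy--Schwarz inequality in the radial variable give
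\begin{equation}\label{schur}
\int_{SO(n)}\Bigl|\int f(\theta y)u(y)\,dy\Bigr|^2d\theta\lesssim\sum_l(l+1)^{2-n}\|\Pi_lf\|_2^2\,\|\Pi_lu\|_2^2 .
\end{equation}
Second, by the trace inequality [H, Thm.~7.1.26], for all $\rho>0$ and all balls $B_r$,
\begin{equation}\label{trace}
\int_{B_r}\Bigl|\int e^{i\rho z\cdot\omega}g(\omega)\,d\omega\Bigr|^2dz\lesssim r\rho^{1-n}\|g\|_{L^2(\Sp^{n-1})}^2 .
\end{equation}
Third, let $0\le\zeta\le1$ be smooth, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For $T\ge1$, the kernel of $\sum_l\zeta(l/T)\Pi_l$ on $\Sp^{n-1}$ is
\begin{equation}\label{kernel}
O\bigl(T^{n-1}(1+T|\omega-\omega'|)^{-n}\bigr);
\end{equation}
see [DX, \S2.6]. The case $l=0$ of the next lemma is related to Liu's identity for pinned distances [Li].

\begin{lemma}
Let $W\ge0$ satisfy $\int_{B_t}W\lesssim t^k$ for all balls $B_t$. Let $\nu\in\F_k$, $u=\nu*\psi$ and $L=l+1\le r$. Then
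$$\int W(y_0)\,\bigl\|\Pi_l[u(y_0+\cdot)]\bigr\|^2_{L^2(|y|\le r)}\,dy_0\lesssim rL^{k-1}\|\nu\| .$$
\end{lemma}

\begin{proof}
For $y_0$ in a cube $Q$ of side $r$, only $\nu|_{5Q}$ matters. We may therefore assume that $W$ is supported in one such cube, and then drop the restriction $|y|\le r$.

We claim that, for some $C=C(n)$,
\begin{equation}\label{bessel}
L\|\Pi_lg\|_{L^2(\Sp^{n-1})}^2\lesssim\int_{|z|\le CL}\Bigl|\int e^{iz\cdot\omega}g(\omega)\,d\omega\Bigr|^2dz .
\end{equation}
On $|z|=t$, the degree $l$ component of the inner integral is $c_ni^lt^{1-n/2}J_\beta(t)\Pi_lg$, where $\beta=l+\frac n2-1$. So it suffices to show that $Y=t^{1/2}J_\beta(t)$ satisfies $\int Y^2\gtrsim1$ on each unit interval in $[2\beta,\infty)$. There $Y''+PY=0$, where $P=1-(\beta^2-\frac14)t^{-2}$ is nondecreasing with values in $[\frac34,1]$. Hence $Y^2+(Y')^2/P$ is nonincreasing, and it is at least its limit $2/\pi$. On a unit interval, $\int(Y')^2\lesssim\int(Y^2+(Y'')^2)\le2\int Y^2$. This proves \eqref{bessel}.

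Let $v_\rho(z)=\int e^{i\rho z\cdot\omega}\hat u(\rho\omega)\,d\omega$. By Plancherel's theorem and \eqref{bessel},
$$\bigl\|\Pi_l[u(y_0+\cdot)]\bigr\|_2^2\lesssim\int_0^\infty\frac{\rho^n}L\int_{|z-y_0|\le CL/\rho}|v_\rho(z)|^2dz\ \rho^{n-1}d\rho .$$
Integration against $W$ produces a factor $O((L/\rho)^k)$ and confines $z$ to a ball of radius $O(r+L/\rho)$. By \eqref{trace}, the outcome is at most a constant times
$$rL^{k-1}\int(1+|\xi|)|\xi|^{-k}|\hat u(\xi)|^2d\xi\lesssim rL^{k-1}\|\nu*\psi_0\|_2^2\lesssim rL^{k-1}\|\nu\| .\qedhere$$
\end{proof}

Since $|R_h\chi_E|\lesssim|E|$, only the levels $\lambda\lesssim|E|$ matter in what follows.

\begin{proposition}
Let $b=1$, or let $0<b<1$ and $b\ge k-\frac{n-1}2$. Suppose that $\Lambda=|E|/\lambda\gtrsim1$, and let $F=\{(x,\theta):|R_h\chi_E|>\lambda\}$. Then for every $N\ge1$,
$$|F|\lesssim\|\mu\|\,\frac{|E|}{\lambda^2}\bigl(N^b+\Lambda^2N^{2-m}\bigr).$$
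The term $N^b$ may be omitted if $N^k\le c_0\lambda$, where $c_0>0$ is a small constant.
\end{proposition}

\begin{proof}
\emph{The near part.} Tile $\R^n$ by cubes $Q$ of side $N$. Put $u_Q=(\mu|_{5Q})*\psi_0$ and $h_Q=u_Q*\psi_0$. By the dual of \eqref{trace},
$$\int|\hat u_Q(\rho\omega)|^2d\omega\lesssim\rho^{1-n}N\mu(5Q).$$
If $b<1$, we use instead the decay of $\widehat{d\omega}$, as in [M]. With \eqref{facts} it gives
$$\int|\hat u_Q(\rho\omega)|^2d\omega\lesssim\iint\frac{|u_Q(y)u_Q(y')|}{(\rho|y-y'|)^{\frac{n-1}2}}\,dy\,dy'\lesssim\rho^{-\frac{n-1}2}N^b\mu(5Q).$$
The factor $|\hat\psi_0|^2$ absorbs the powers of $\rho$. By Plancherel's theorem, $\sum_Q\|R_{h_Q}\chi_E\|_2^2\lesssim N^b\|\mu\||E|$. So the set $F_1$ on which $|R_{h_Q}\chi_E|>\lambda/3$ for some $Q$ has measure $O(N^b\|\mu\||E|\lambda^{-2})$. It is empty if $N^k\le c_0\lambda$, because $\|h_Q\|_1\lesssim N^k$. It remains to estimate $F_2=F\setminus F_1$.

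\emph{Low degrees.} For $y_0\in Q$, let $H(y)=(h-h_Q)(y_0+y)$. This vanishes for $|y|<N$. Let $\phi=c\Lambda^{-1/(m-1)}\le1$, with $c$ small. Write $H=H'+H''$, where
$$H'(y)=\sum_l\zeta\Bigl(\frac l{\phi|y|}\Bigr)\Pi_lH(y)\quad\text{if }\phi|y|\ge1,$$
and $H'(y)=0$ otherwise. By \eqref{kernel} and \eqref{facts},
$$|H'(y)|\lesssim\phi^{n-1}\int_{|y'|=|y|}\frac{|H(y')|\,dS(y')}{(1+\phi|y-y'|)^n}\lesssim\phi^{m-1}.$$
Hence $|R_{H'}\chi_E|\le\lambda/3$ everywhere. It follows that $|R_{H''}\chi_E(x,\theta)|>\lambda/3$ whenever $(x-\theta y_0,\theta)\in F_2$.

\emph{High degrees.} We have $R_{|h|}\chi_E>\lambda$ on $F_2$. Apply \eqref{pin} to the measure $|h|\,dy$ and $\Phi=\chi_{F_2}$. Then use \eqref{schur}, together with $\sum_l\|\Pi_l[\chi_E(x+\cdot)]\|_2^2=|E|$:
\begin{align*}
\lambda^3|F_2|&\lesssim\int|h(y_0)|\int_E\int|R_{H''}\chi_E(x,\theta)|^2\,d\theta\,dx\,dy_0\\
&\lesssim|E|^2\sup_l\ (l+1)^{2-n}\int|h(y_0)|\,\|\Pi_lH''\|_2^2\,dy_0 .
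\end{align*}
Let $L=l+1$. Then $|\Pi_lH''|\le|\Pi_lH|$, and $\Pi_lH''$ is supported in $N\le|y|\le2L/\phi$. In particular only $L\ge\phi N/2$ occurs. Apply Lemma~2, with $r=2L/\phi$, to $(W,\nu)=(|h|,\mu)$ and to each pair $(|h|\chi_Q,\mu|_{5Q})$. The expression under the supremum is then at most a constant times
$$\phi^{-1}L^{2-m}\|\mu\|\lesssim\phi^{1-m}N^{2-m}\|\mu\|\approx\Lambda N^{2-m}\|\mu\| .$$
This gives the second term in the proposition.
\end{proof}

\begin{proof}[Proof of Thm.~2]
The case $(n,k)=(3,1)$ is contained in Thm.~4. So let $m\ge3$, or let $m=2$ and $k\ge5$. Prop.~3 gives
\begin{equation}\label{two}
|F|\lesssim\|\mu\|\frac{|E|}{\lambda^2}\min\bigl(\Lambda^{\gamma_0},\ \Lambda^2\lambda^{-\frac{m-2}k}\bigr),\qquad\gamma_0=\frac{2b}{b+m-2}\le2 .
\end{equation}
For the first bound take $N^{b+m-2}\approx\Lambda^2$. For the second take $N^k=c_0\lambda$ if $c_0\lambda\ge1$; otherwise it follows from the first.

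We can choose $b$ so that $\gamma_0<k/m$. For $m=2$, take $b=1$ and use $k\ge5$. For $m\ge3$, take $b$ small if $k<m$, $b=\frac12$ if $k=m$, and $b=1$ if $k>m$. Now form a geometric mean of the two bounds in \eqref{two}, with a small weight on the second. Since $\Lambda\gtrsim1$, we obtain
$$|F|\lesssim\|\mu\|\,|E|^{1+\gamma}\lambda^{-2-\gamma-\kappa}\qquad\text{for all }\gamma\ge\gamma_1 .$$
Here $\gamma_1<k/m$ and $0\le\kappa\le k/m$, with $\kappa>0$ if $m\ge3$. These are restricted weak type estimates along a line through $(1/p,1/q)=(1,0)$. By Marcinkiewicz interpolation,
\begin{equation}\label{unit}
\|R_hf\|_q\lesssim\|\mu\|^{1/q}\|f\|_p
\end{equation}
at the point $\gamma=(1+\kappa)k/m$. There $q=1+(1+\kappa)n/m$ and $p=q/(1+\gamma)$. This point is on the critical line, and $1<p\le2\le q$.

Let $\psi_j=2^{jn}\psi(2^j\cdot)$. The image of $2^{jk}\mu$ under $y\mapsto2^jy$ belongs to $\F_k$. So by \eqref{crit} and rescaling, \eqref{unit} holds for $\mu*\psi_j$ in place of $h$, uniformly in $j\in\Z$. Write $f=\sum f_j*\psi_j$, where $\hat f_j=\hat f\cdot(\eta/\hat\psi)(2^{-j}\cdot)$ and $\eta$ is a Littlewood--Paley cutoff supported in $\frac12\le|\xi|\le2$. Since $\psi$ is radial, $R(f_j*\psi_j)=R_{\mu*\psi_j}f_j$, and this function has frequency $\approx2^j$ in $x$. By the Littlewood--Paley and Minkowski inequalities,
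$$\|Rf\|_q^2\lesssim\sum_j\|R_{\mu*\psi_j}f_j\|_q^2\lesssim\|\mu\|^{2/q}\sum_j\|f_j\|_p^2\lesssim\|\mu\|^{2/q}\|f\|_p^2 .$$
For $\kappa=0$ this is \eqref{bgt}. For $\kappa>0$ it is the stronger estimate claimed, and \eqref{bgt} follows by interpolation with the bound on $L^1$.
\end{proof}

\section{Lipschitz surfaces and necessary conditions}

The examples are versions of the train tracks of Katz and Tao [KT]; see also [GIOW]. Fix a unit vector $e$. For small $\delta$ and $\delta\le a\le1$, let
$$E_C=\{x:\ |x|\le C,\ \dist(x,\R e)\le C\delta,\ \dist(x\cdot e,a\Z)\le C\delta^2\},$$
so that $|E_C|\approx\delta^{n+1}/a$. The set $\Theta=\{\theta:|\theta e-e|\le\delta\}$ has measure $\approx\delta^{n-1}$. If $\theta\in\Theta$ and $y=te+y'\in E_2$ with $y'\perp e$, then
$$\theta y\cdot e=t\,\theta e\cdot e+\theta y'\cdot(e-\theta e)=t+O(\delta^2),$$
and $\dist(\theta y,\R e)=O(\delta)$. Hence, for an absolute constant $C$,
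\begin{equation}\label{track}
E_1+\theta E_2\subset E_C,\qquad\theta\in\Theta .
\end{equation}

\begin{proof}[Proof of Thm.~5]
Let $g(0)=0$, with $g'=-1$ on $(j,j+\frac12)$ and $g'=3$ on $(j+\frac12,j+1)$ for $j\in\Z$. Then $g(j)=j$. For $1/\delta$ a large integer, let
$$S_\delta=\{(u,\delta g(u_1/\delta),0,\dots,0):u\in[0,1]^k\}.$$
Take $e=(e_1+e_{k+1})/\sqrt2$ and $a=\sqrt2\,\delta$. The parts of $S_\delta$ where $g'=-1$ are $1/\delta$ strips of width $\approx\delta$, lying in the hyperplanes $x\cdot e\in a\Z$.

Let $v$ range over $(4\delta\Z)^{k-1}\cap[0,1]^{k-1}$, placed in the span of $e_2,\dots,e_k$ (so $v=0$ if $k=1$). Each set $S_\delta\cap(v+E_2)$ has area $\gtrsim\delta^{k-1}$. By \eqref{track}, $R\chi_{E_C}(x,\theta)\gtrsim\delta^{k-1}$ for $\theta\in\Theta$ and $x\in E_1-\theta v$. For fixed $\theta$ these sets of $x$ are disjoint, since $\dist(\theta(v-v'),\R e)>2\delta$ for $v\ne v'$. As $|E_C|\approx\delta^n$, the norm of $R$ for $S_\delta$ is at least a constant times
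$$\delta^{k-1}\bigl(\delta^{n-1}\delta^{1-k}\delta^n\bigr)^{\frac1q}\delta^{-\frac np}=\delta^{k-1+\frac{2n-k}q-\frac np}.$$

To obtain a single surface, let $\delta_i=2^{-i^2}$. Define $G(0)=0$ and $G(t)=2^{-i}\delta_i\,g(2^it/\delta_i)$ for $2^{-i}\le t\le2^{1-i}$, $i\ge1$. Then $G(t)=t$ at the endpoints of these intervals, so $G$ is $3$-Lipschitz. The graph of $u\mapsto(G(u_1),0,\dots,0)$ over $[0,1]^k$ contains a translate of $2^{-i}S_{\delta_i}$ for every $i$. The dilation changes the norm only by a factor $2^{O(i)}=\delta_i^{o(1)}$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of necessity in Thm.~4]
Let $\nu$ be a probability measure on a unit segment that starts at the origin and is orthogonal to $e$, with $\nu(B(y,r))\approx r^\alpha$ for $y$ in its support and $r\le1$. Length, or a Cantor measure, will do. Take $a=\delta^\alpha$, and let $\mu_\delta$ be $\delta^\alpha$ times the sum of the images of $\nu$ under $y\mapsto jae+\delta y$, $0\le j\le1/a$.

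A ball of radius $r\le\delta$ meets $O(1)$ of these copies, so it has measure $O(r^\alpha)$. A ball of radius $r\in[\delta,1]$ has measure $O((1+r/a)\delta^\alpha)=O(r^\alpha)$. Hence $\mu=c\sum_{i\ge1}i^{-2}\mu_{2^{-i}}$ belongs to $\F_\alpha$ for small $c$.

Suppose that \eqref{pq} holds for this $\mu$. Each $\mu_\delta$ has mass $\approx1$ and is carried by $E_2$. By \eqref{track},
$$\bigl(\delta^{n-1}\delta^{n+1-\alpha}\bigr)^{1/q}\lesssim\delta^{(n+1-\alpha)/p}\log^2(1/\delta),\qquad\delta=2^{-i},$$
so $q/p\le1+\frac{n-1}{n+1-\alpha}$. Next, $\mu$ dominates a multiple of a copy of $\nu$. Thus $R\chi_{B(0,r)}\gtrsim r^\alpha$ on a set of measure $\gtrsim r^{n-\alpha}$, which forces $\frac np\le\alpha+\frac{n-\alpha}q$. Finally, large balls give $p\le q$. These three conditions define $\Delta_\alpha$.
\end{proof}

\end{document}
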